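\documentclass{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newenvironment{pf}{\par\noindent{\bf Proof}: }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Embedded Elliptic Weingarten Surfaces of Every Genus with Three or More Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine which finite topological types occur among properly embedded surfaces in $\R^3$ that solve a uniformly elliptic Weingarten equation of constant mean curvature type.

The equation relates the mean curvature $H$ and the Gauss curvature $K$ by
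\begin{equation}\label{weq}
H=f(H^2-K),\qquad f\in C^\infty([0,\infty)),\quad f(0)\neq0 .
\end{equation}
It is fully nonlinear unless $f$ is constant, and it is elliptic when $4xf'(x)^2<1$ for all $x$. Say that a surface has type $(\gamma,k)$ if it is homeomorphic to a closed connected orientable surface of genus $\gamma$ with $k$ points removed. For elliptic $f$ there are three known restrictions on a properly embedded solution of type $(\gamma,k)$. If $k=0$ it is a round sphere, by Alexandrov \cite{A}. The value $k=1$ does not occur, and if $k=2$ the surface is rotational. Meeks \cite{M} and Korevaar, Kusner and Solomon \cite{KKS} proved these last two statements for constant $f$. Rosenberg and Sa Earp \cite{RS} extended them to equations admitting a height estimate, and Aledo, Espinar and G\'alvez \cite{AEG} to all elliptic $f$. This theory leaves open whether, for general $f$, there is any solution with three or more ends.

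We will construct such solutions under the hypotheses
\begin{equation}\label{hyp}
\sup_{x\geq0}4xf'(x)^2<1,\qquad \sup_{x\geq0}x^{3/2}|f''(x)|<\infty .
\end{equation}
The first is uniform ellipticity. The second is the corresponding scale invariant bound on one more derivative. It follows from the first when $f$ is algebraic, as one sees from the Puiseux expansion at infinity.

We start from a balanced network of segments and rays, dilated by a large factor $1/\eps$. We place a sphere at each vertex and a rotational solution with thin necks, which we call a Delaunay surface, along each segment and ray. This approximate solution is described in section \ref{approx}. Three difficulties arise in correcting it.

First, the necks are not catenoids. Their shape depends on $f$ at infinity, and after rescaling they need not converge at all. In sections \ref{delaunay} and \ref{linear} we therefore invert the linearized operator without a model for the neck. As a weight we use the decaying solution of the separated Jacobi equation for the fictitious angular frequency $\sqrt3$, which lies between the true frequencies $1$ and $2$ and adapts itself to $f$.

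Second, we have no flux formula for general $f$ (see the discussion in \cite{B}). In section \ref{nonlinear} we replace it by an approximate balancing formula, with error $O(\eps^2)$ for forces of size $\eps$.

Third, two chains of spheres leaving a vertex collide when the angle between them is less than $\pi/3$. This is a serious constraint when there are only three ends. We use an equilateral triangle with forces of size $\eps$, crossed by chords with forces of size $\eps^2$. The chords reduce some angles by $O(\eps)$, but the gaps between consecutive spheres on the sides are much larger than $\eps$. In section \ref{embed} we show that the surface remains embedded, and obtain the following theorem.

\begin{thm}\label{main}
Let $f$ satisfy (\ref{hyp}). Then (\ref{weq}) has a properly embedded solution of type $(\gamma,k)$ if and only if $k\geq3$ or $(\gamma,k)$ is $(0,0)$ or $(0,2)$. For $k\geq3$ there is such a solution with each end converging exponentially to a Delaunay surface.
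\end{thm}

Ellipticity alone is not enough. Proposition \ref{none} shows that the elliptic equation $2aH+bK=1$, with $a,b>0$ and $a^2/b$ small, has no complete solution with three or more ends.

The new part of theorem \ref{main} is existence for $k\geq3$. To our knowledge, the only earlier examples with $k\geq 3$ have constant mean curvature or are parallel to such surfaces. For constant $f$ the first examples are due to Kapouleas \cite{K}. Breiner and Kapouleas \cite{BK} produced many embedded ones, and Kleene \cite{Kl} realized every type with $k\geq4$. The rotational solutions of (\ref{weq}) were classified by Sa Earp and Toubiana \cite{ST} and by Fern\'andez and Mira \cite{FM}.

Several of our tools come from the constant curvature literature. Balanced graphs, the parameters that unbalance them and dislocate the Delaunay pieces, and the borderline angle $\pi/3$ are from \cite{K} and \cite{BK}. Mazzeo and Pacard \cite{MP} obtained estimates uniform in the necksize by choosing a decay rate between those of the first and second modes and integrating the low modes from infinity. On a long Delaunay piece we use a weight that decays from both ends and solve on the two halves separately, as in Ratzkin \cite{R}.

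\section{Notation}\label{notation}

We write $a\approx b$ when $a/b$ lies between two positive constants. The constants $c,C>0$ may change from line to line, and never depend on the small parameters $\tau$ and $\eps$ below. H\"older norms on noncompact surfaces are suprema of the norms over patches of unit size.

\subsection{Notation for the Equation}

After scaling and a choice of normal we may assume $f(0)=1$. The shape operator is $d\nu$, so the unit sphere with its outward normal $\nu$ is a solution. For a symmetric $2\times2$ matrix $A$ with trace-free part $A^\circ$ put $W(A)=\frac12\mathrm{tr}A-f(\frac12|A^\circ|^2)$. Then (\ref{weq}) reads $W=0$, and (\ref{hyp}) gives
\begin{equation}\label{Wbounds}
|DW|\leq C,\qquad |D^2W(A)|\leq C/(1+|A^\circ|).
\end{equation}
The pairs of principal curvatures allowed by (\ref{weq}) are $f(x^2)\pm x$ with $x\in\R$. They form the graph of a smooth decreasing involution $g$ of $\R$. By (\ref{hyp}) there is a $\Lambda\geq1$ with
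\begin{equation}\label{gbounds}
g(1)=1,\quad g'(1)=-1,\quad \Lambda^{-1}\leq-g'\leq\Lambda,\quad |g''(\kappa)|\leq C/\kappa\ \mbox{ for }\kappa\geq1 .
\end{equation}

For a function $\phi$ on an oriented surface, let $A_\phi$ be the shape operator of its normal graph, and set $\cN(\phi)=-2W(A_\phi)$. We call the linearization $L$ of $\cN$ at $0$ the Jacobi operator. On the unit sphere $L=\Delta+2$, and its kernel consists of the linear functions $a\cdot x$.

\subsection{Notation for Networks}

A {\em network} $\Gamma$ is a finite connected graph with vertices $y_v\in\R^3$ and straight edges, together with a real weight $s_e$ for each edge and a finite nonempty set of rays. A ray is specified by a vertex and a vector $Z\neq0$, and its weight is $|Z|$. Networks of a fixed combinatorial type form an open subset of a Euclidean space. We denote the length of the edge $e$ by $\ell_e$.

A {\em half-edge} $h$ at $v$ is a ray at $v$, or an edge together with its endpoint $v$. It has a weight $s_h$ and a unit direction $n_h$ pointing away from $v$. Put $B_v=\sum s_hn_h$, summed over the half-edges at $v$. The network is {\em balanced} if every $B_v$ vanishes.

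\begin{defn}
A network is admissible if it has the following properties.
\begin{itemize}
\item[(i)] Its edges and rays meet only at common vertices, and its rays have distinct directions.
\item[(ii)] All weights are nonnegative, and the edges of positive weight connect all the vertices.
\item[(iii)] The differentials $d\ell_e$ are linearly independent.
\item[(iv)] Two half-edges at a vertex make an angle of at least $\pi/3$. If the angle is $\pi/3$, one of them has positive weight.
\end{itemize}
\end{defn}

We will deduce theorem \ref{main} from the following gluing theorem.

\begin{thm}\label{glue}
Let $f$ satisfy (\ref{hyp}) and let $\Gamma_0$ be admissible. There is an $M>0$ with the following property. Suppose $\Gamma_\eps$ are balanced networks with $|\Gamma_\eps-\Gamma_0|=O(\eps)$ and with all weights at least $M\eps$. Then for small $\eps>0$ there is a properly embedded solution of (\ref{weq}) diffeomorphic to the boundary of a regular neighborhood of $\Gamma_0$, and its ends converge exponentially to Delaunay surfaces.
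\end{thm}

The number $M$ does not depend on the constant in $O(\eps)$.

\section{Delaunay Surfaces}\label{delaunay}

In this section we estimate the rotational solutions with thin necks and construct the weight function.

Write a rotational surface as $X=(r\cos\theta,r\sin\theta,z)$, with metric $r^2(dt^2+d\theta^2)$ and normal $(\psi\cos\theta,\psi\sin\theta,-\sigma)$, where $\psi=\cos\alpha$ and $\sigma=\sin\alpha$. The principal curvature along the parallels is $\kappa=\psi/r$. The surface solves (\ref{weq}) when the other one is $g=g(\kappa)$, that is, when
\begin{equation}\label{ode}
r'=r\sigma,\qquad z'=r\psi,\qquad \alpha'=-rg .
\end{equation}
Set $m=-g'(\kappa)$, $q=r(\kappa-g)$ and $p=rq$. Differentiating, we find
\begin{equation}\label{ids}
\kappa'=\sigma(g-\kappa),\qquad\psi'=\sigma rg,\qquad q'=-m\sigma q,\qquad p'=(1-m)\sigma p .
\end{equation}
It follows that $\tau=r^2\Phi(\kappa)$ is constant (compare \cite{FM}), where
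$$\Phi(\kappa)=(\kappa-1)\exp\int_1^\kappa\Big(\frac{2}{x-g(x)}-\frac1{x-1}\Big)dx$$
is a diffeomorphism from $[1,\infty)$ onto $[0,\infty)$.

Let $\tau>0$ be small. As a function of $r$, $\psi=r\Phi^{-1}(\tau/r^2)$ has derivative $g(\kappa)$. So it is strictly convex, and by (\ref{gbounds}) it tends to infinity at both ends of $(0,\infty)$. Its minimum occurs where $\kappa=\kappa_*=g(0)>1$, at a radius $r_*\approx\sqrt\tau$. Thus $r$ oscillates between the two radii $r_-<r_+$ at which $\psi=1$. This is the Delaunay surface $X_\tau$, normalized by $r(0)=r_+$ and $z(0)=0$. For $\tau=0$ we get the unit sphere $X_0$, with $r=\mathrm{sech}\,t$ and $z=\tanh t$.

Let $T$ be the period of $r$, and let $P(\tau)=z(T)$ be the distance between the centers of consecutive bulges. We call $\{r\geq r_*\}$ the spherical part and $\{r\leq r_*\}$ the neck part. Let $t_*$ be the first positive time at which $r=r_*$. From (\ref{gbounds}) we have $|rg|\leq\Lambda\psi$ and $r+q\approx\psi$ everywhere, and
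\begin{equation}\label{parts}
\begin{array}{ll}
\psi\approx r,\quad \kappa-1\approx\tau/r^2,\quad p\approx\tau&\mbox{on the spherical part,}\\
q\approx\psi&\mbox{on the neck part.}
\end{array}
\end{equation}

\begin{lemma}\label{geom}
The following hold as $\tau\rightarrow0$.
\begin{itemize}
\item[(a)] $\int_0^T\psi\,dt\leq C$, $T\approx\log(1/\tau)$, and $r\approx e^{-t}$ on $[0,T/2]$.
\item[(b)] For $t$ in a bounded interval, $X_\tau=X_0+\tau Y+O(\tau^2)$ with all derivatives, and the normal component of $Y$ is $G(t)=t\tanh t-1$.
\item[(c)] $P\rightarrow2$, $(P-2)/\tau\rightarrow+\infty$ and $\sqrt\tau P'(\tau)\rightarrow0$.
\end{itemize}
\end{lemma}

\begin{pf}
Fix a compact interval $J\subset(1,\infty)$ with $\kappa_*$ in its interior.

(a) Where $\kappa\notin J$ we have $|\alpha'|=\psi|g|/\kappa\geq c\psi$, and the total variation of $\alpha$ over a period is less than $2\pi$. Where $\kappa\in J$ we have $\psi\approx r\approx\sqrt\tau$ and so $|\sigma|\geq1/2$; this set has bounded length in each period. This proves the first bound, which also gives $\int_0^T(1-|\sigma|)\,dt\leq C$. Now integrate $r'/r=-|\sigma|$ and $q'/q=m|\sigma|$ on $[0,T/2]$, using $q(0)\approx\tau$ and $q(T/2)\approx1$.

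(b) The equation $r_+^2\Phi(1/r_+)=\tau$ shows that $r_+=1-\tau+O(\tau^2)$ is smooth in $\tau$. Hence so is the solution of (\ref{ode}). The normal component of $Y$ is the even solution of $G''+2\,\mathrm{sech}^2t\,G=0$ with $G(0)=-1$.

(c) Fix $R>0$. By (b), when $r$ first equals $\mathrm{sech}\,R$ we have
$$z=\tanh R+\tau G(R)/\tanh R+O_R(\tau^2).$$
The height gained from there to the neck is $\int r\psi\,dt=\int\psi(1-\psi^2)^{-1/2}dr$. By (a) it is at most $C\,\mathrm{sech}\,R$. Since $\psi\geq r$, it is at least $(1-r_-^2)^{1/2}-\tanh R\geq1-C\tau-\tanh R$. As $R$ is arbitrary and $G(R)\rightarrow\infty$, the first two limits follow.

For the third, put $\delta=\sqrt\tau$, so that $\psi=\delta\Psi(r/\delta)$ for a fixed function $\Psi$. We split
$$P/2=\int_{r_-}^{r_+}\psi(1-\psi^2)^{-1/2}dr$$
into three pieces. The piece where $\kappa\in J$ is $\delta^2\int\Psi(1-\delta^2\Psi^2)^{-1/2}dx$ over a fixed interval, and its $\delta$-derivative is $O(\delta)$. The other two have the form
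$$\int_{c\delta}^1\frac1{|g(\kappa)|}\,\frac{\psi\,d\psi}{\sqrt{1-\psi^2}},$$
where $\kappa$ is a function of $\psi/\delta$ with $\delta\partial_\delta\kappa=\kappa(\kappa-g)/g$. Differentiating the lower limit contributes $O(\delta)$. On the outer piece $\delta\partial_\delta|g|^{-1}=O(\kappa-1)=O(\delta^2/\psi^2)$, which contributes $O(\delta\log(1/\delta))$. On the inner piece $\delta\partial_\delta|g|^{-1}=O(1/\kappa)=O(r/\psi)$, which contributes at most $C\int(r/\delta)(1-\psi^2)^{-1/2}d\psi$. Here $r/\delta$ is bounded and tends to zero for each fixed $\psi$. Hence $dP/d\delta\rightarrow0$.
\end{pf}

The derivatives of $W$ with respect to the meridian and parallel curvatures are $1/(1+m)$ and $m/(1+m)$. A normal variation $u$ changes the shape operator $A$ by $-\nabla^2u-A^2u$. So on $X_\tau$ we have $L=2(1+m)^{-1}r^{-2}\cL$, where
$$\cL=\partial_t^2+(m-1)\sigma\partial_t+m\partial_\theta^2+V,\qquad V=r^2g^2+m\psi^2\leq C\psi^2 .$$
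By (\ref{gbounds}) and (\ref{ids}), the coefficients are bounded and Lipschitz, uniformly in $\tau$. Let $\cL_\mu$ be the ordinary differential operator obtained by replacing $\partial_\theta^2$ with $-\mu$. Horizontal translations give $\cL_1\psi=0$. With (\ref{ids}) this yields
\begin{equation}\label{factor}
\cL_0u=p\Big(\frac{u'}p\Big)'+Vu,\qquad
\cL_1u=\frac p\psi\Big(\frac{\psi^2}p\Big(\frac u\psi\Big)'\Big)' .
\end{equation}
On $[0,t_*]$ we have $|m-1|+V\leq C(\tau/r^2+r^2)$ and $r\approx e^{-t}$, so
\begin{equation}\label{L1}
\int_0^{t_*}(|m-1|+V)\,dt\leq C .
\end{equation}

Say that a positive function $w$ {\em decays} on an interval if $w(s)\leq Ce^{-c(s-t)}w(t)$ for all $s\geq t$ in that interval.

\begin{lemma}\label{weight}
There is a positive solution $\omega$ of $\cL_3\omega=0$ on $\R$, depending continuously on $\tau$, with $\omega(0)=1$, $|\omega'|\leq C\omega$ and the following properties.
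\begin{itemize}
\item[(a)] The functions $\omega/\psi$, $\omega\psi/p$, $\omega$ and $\omega/p$ decay on $\R$.
\item[(b)] $\omega\approx e^{-\sqrt3t}$ on $[0,t_*]$.
\item[(c)] $\omega/(r\psi)\leq Cr_*^{\sqrt3-2}$ on $[0,\infty)$.
\end{itemize}
\end{lemma}

\begin{pf}
The function $b=(\log(\psi^2/p))'$ is bounded and periodic, with mean zero. The function $\omega=\psi\exp\int_0^t\rho$ solves $\cL_3\omega=0$ exactly when
$$\rho'=2m-\rho^2-b\rho .$$
For small $c$ and large $C$, the right side is positive at $\rho=-c$ and negative at $\rho=-C$. So the backward flow preserves $[-C,-c]$ and has a periodic solution there. The difference of two such solutions satisfies $(\rho_1-\rho_2)'=-(\rho_1+\rho_2+b)(\rho_1-\rho_2)$ and is periodic, so it vanishes. Uniqueness gives continuity in $\tau$.

(a) The function $\omega/\psi$ decays because $\rho\leq-c$. The function $\omega\psi/p$ decays because $(\log(|\rho|\omega\psi/p))'=2m/\rho\leq-c$. Hence their product $\omega^2/p$ decays. On a component of the spherical part $p\approx\tau$, so $\omega$ and $\omega/p$ decay there.

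On a component of the neck part $q\approx\psi$, so $\omega/q$ and $\omega/r$ decay. On each half of it, one of $r,q$ decreases and the other increases. Multiplying by the decreasing one shows that $\omega$ decays, and dividing by the increasing one shows that $\omega/p$ decays.

An interval shorter than $T$ meets at most four of these pieces. Over a full period, $\omega$ and $\omega/p$ are multiplied by the same factor as $\omega/\psi$. This proves (a).

(b) On $[0,t_*]$ we have $\psi'\leq0$, so $\lambda=\omega'/\omega$ is negative and bounded. It satisfies
$$(\lambda+\sqrt3)'=(\sqrt3-\lambda)(\lambda+\sqrt3)+O(|m-1|+V).$$
Thus $|\lambda+\sqrt3|'\geq\sqrt3|\lambda+\sqrt3|-C(|m-1|+V)$. By (\ref{L1}), $\int_0^{t_*}|\lambda+\sqrt3|\leq C$.

(c) On $[0,t_*]$ we have $\omega/(r\psi)\approx r^{\sqrt3-2}$. For $t\geq t_*$ we have $\omega/(r\psi)\leq C\omega/p\leq C(\omega/p)(t_*)\approx r_*^{\sqrt3-2}$.
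\end{pf}

\section{The Approximate Solution}\label{approx}

Let $\Gamma_0$ and $\Gamma_\eps$ be as in theorem \ref{glue}. The approximate solution depends on a vector $d_h\in\R^3$ for each half-edge and a vector $\beta_v\in\R^3$ for each vertex, subject to
\begin{equation}\label{params}
|d|\leq D\eps,\qquad|\beta|\leq D'\eps .
\end{equation}
We will choose $D$, $D'$ and $M$ in that order, and then take $\eps$ small. Constants may depend on $f$ and $\Gamma_0$. They never depend on $D'$, $M$ or the family $\Gamma_\eps$, and they depend on $D$ only when a subscript says so.

We first adjust the network so that each edge holds a whole number of periods. Let $N_e$ be the integer nearest to $\ell_e/(\eps P(\eps s_e))$, computed for $\Gamma_\eps$.

\begin{lemma}\label{network}
There is a $C_1$ such that the following holds when $M\geq C_1(1+D')+1$ and $\eps$ is small. For $(d,\beta)$ as in (\ref{params}) there is a network $\Gamma$, depending continuously on $(d,\beta)$, with $B_v=\beta_v$, $|\Gamma-\Gamma_\eps|\leq C_1(1+D')\eps$, and
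\begin{equation}\label{fit}
\big|(y_w/\eps+d_{h'})-(y_v/\eps+d_h)\big|=N_eP(\eps s_e)
\end{equation}
for each edge $e$ with half-edges $h$ at $v$ and $h'$ at $w$.
\end{lemma}

\begin{pf}
We first show that $\Gamma\mapsto(\ell,B)$ is a submersion at $\Gamma_0$, by the energy argument for stressed frameworks (compare \cite{C}). Choose a ray $Z$, at the vertex $v_0$. Vary $Z$, the edge weights, and the vertices other than $v_0$. This gives as many variables as equations. Suppose $(\dot Z,\dot s,\dot y)$ is in the kernel. Then $\dot y_w-\dot y_v$ is orthogonal to each edge $e=vw$, and so
$$0=\sum_v\dot B_v\cdot\dot y_v=-\sum_{e=vw}\frac{s_e}{\ell_e}|\dot y_w-\dot y_v|^2 .$$
Property (ii) gives $\dot y=0$. Then $\dot Z=\sum\dot B_v=0$, and property (iii) gives $\dot s=0$.

By the inverse function theorem there are networks $\Gamma(\lambda,\beta)$, uniformly Lipschitz in small $(\lambda,\beta)$, with $\Gamma(0,0)=\Gamma_\eps$, $\ell=\ell(\Gamma_\eps)+\lambda$ and $B=\beta$. When $\max|\lambda_e|\leq2\eps$ they lie within $C_1(1+D')\eps$ of $\Gamma_\eps$, so their weights are at least $\eps$. For these networks (\ref{fit}) reads
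$$\lambda_e=\eps N_eP(\eps s_e)-\ell_e(\Gamma_\eps)+|y_w-y_v|-|y_w-y_v+\eps(d_{h'}-d_h)| .$$
By lemma \ref{geom}(c), the function $s\mapsto P(\eps s)$ has derivative $o(1)$ on $[\eps,C]$. So the right side has size at most $\eps+o(\eps)$ and has Lipschitz constant $o(1)$ in $\lambda$. The contraction mapping principle finishes the proof.
\end{pf}

From now on $y_v$, $s_h$ and $n_h$ refer to $\Gamma$. Put $c_v=y_v/\eps$ and $\tau_h=\eps s_h$, so that
\begin{equation}\label{range}
\eps^2\leq\tau_h\leq C\eps .
\end{equation}
For a ray let $\hat n_h=n_h$. For an edge let $\hat n_h$ be the direction from $c_v+d_h$ to $c_w+d_{h'}$, so that $\hat n_h=n_h+O_D(\eps^2)$. Rotate $X_0$ and $X_{\tau_h}$ so that their axis is $\hat n_h$, and call the coordinates on both $(t_h,\theta)$.

Fix $t_0$ so large that, for all $\Gamma$ near $\Gamma_0$, the caps $\{t_h\geq t_0-1\}\subset S^2$ at each vertex are disjoint. Let $\chi$ be a cutoff function with $\chi=0$ for $t\leq t_0$ and $\chi=1$ for $t\geq t_0+1$. On the unit sphere about $c_v$, replace each cap $\{t_h\geq t_0\}$ by
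$$c_v+(1-\chi(t_h))X_0+\chi(t_h)(d_h+X_{\tau_h}).$$
By (\ref{fit}), the two Delaunay surfaces belonging to an edge coincide, with $t_h+t_{h'}=N_eT$. So the pieces join to form a properly immersed oriented surface $\Sigma$ of the required topology.

The surface $\Sigma$ consists of a {\em core} at each vertex, bounded by the circles $t_h=t_0+1$, and a {\em tube} for each edge or ray. We identify each core, and any bounded range of $t_h$ beyond it, with the corresponding part of $S^2$, whose points we denote by $x$.

On the tube of a ray let $\omega=\omega_h(t_h)$, where $\omega_h$ is the weight for $\tau_h$. On the tube of an edge let $\omega=\omega_h+\omega_{h'}$. By lemma \ref{weight}(a), this is comparable to $\omega_h$ on the half nearer to $h$. On the cores, use $\chi$ to interpolate $\omega$, $r$ and $\psi$ to $1$. We define
$$\|\phi\|_2=\|\phi/\omega\|_{C^{2,1/2}},\qquad\|F\|_0=\|r^2F/\omega\|_{C^{0,1/2}},$$
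using the round metric on the cores and $dt^2+d\theta^2$ on the tubes. By lemma \ref{weight}(c) and (\ref{range}),
\begin{equation}\label{small}
\eps\omega\leq C\eps^{\sqrt3-1}\,r\psi\qquad\mbox{on }\Sigma .
\end{equation}

For vectors $a=(a_h)$ put $\cD a=\sum_h(\Delta+2)(\chi(t_h)\,a_h\cdot x)$. This function is supported in the cores.

\begin{lemma}\label{error}
The error $E=\cN(0)$ vanishes on the tubes. On the core at $v$,
$$E=(\Delta+2)\sum_{h\ \mathrm{at}\ v}\chi(t_h)\big(d_h\cdot x+\tau_hG(t_h)\big)+O_D(\eps^2)$$
in $C^1$. In particular $\|E-\cD d\|_0\leq C\eps$ for small $\eps$.
\end{lemma}

\begin{pf}
The tubes are exact solutions. By lemma \ref{geom}(b) the core is a smooth perturbation of the unit sphere of size $O_D(\eps)$, and the displayed sum is its normal component up to $O_D(\eps^2)$. The tangential component does not affect $W$ to first order.
\end{pf}

\section{Linear Analysis}\label{linear}

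We first invert $\cL$ on a complete Delaunay surface. We then solve the linear problem on $\Sigma$ modulo a finite dimensional space.

\subsection{The Linear Problem on a Delaunay Surface}

\begin{lemma}\label{low}
There is a $\delta>0$ such that the following holds for small $\tau$ and $\mu\in\{0,1\}$. If $\cL_\mu u=F$ on $[t_1,\infty)$, and $u$, $u'$ and $F$ are $O(\omega)$ there, then
$$|u(t_1)|+|u'(t_1)|\leq C\omega(t_1)\sup_{t\geq t_1}e^{-\delta(t-t_1)}\frac{|F(t)|}{\omega(t)} .$$
\end{lemma}

\begin{pf}
For small $\delta$, the function $\tilde\omega=e^{\delta(t-t_1)}\omega$ also has the four decay properties of lemma \ref{weight}(a). Normalize so that $|F|\leq\tilde\omega$. We integrate (\ref{factor}) twice from $+\infty$. The decay properties show that there are no boundary terms.

If $\mu=1$, the first integration gives $(\psi^2/p)|(u/\psi)'|\leq C\tilde\omega\psi/p$. Thus $|(u/\psi)'|\leq C\tilde\omega/\psi$, and the second gives $|u/\psi|\leq C\tilde\omega/\psi$. Since $|\psi'|\leq C\psi$, this suffices.

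If $\mu=0$, put $y=|u|/\tilde\omega$. We obtain
$$\frac{|u'(t)|}{\tilde\omega(t)}\leq C\int_t^\infty e^{-c(s-t)}(1+Vy)\,ds,\qquad
y(t)\leq C\int_t^\infty e^{-c(s-t)}\frac{|u'|}{\tilde\omega}\,ds .$$
So both quantities are at most $C(1+I)$, where $I(t)=\int_t^\infty e^{-c(s-t)/2}Vy\,ds$. The bounded function $I$ satisfies
$$-I'=Vy-cI/2\leq C+(CV-c/2)I .$$
Lemma \ref{geom}(a) gives $\int_t^sV\leq C+C(s-t)/T$, and $T$ is large. Hence $\exp\int_t^s(CV-c/2)\leq Ce^{-c(s-t)/4}$. Integrating the inequality from $+\infty$ gives $I\leq C$.
\end{pf}

\begin{prop}\label{iso}
For small $\tau$, the map
$$\cL:\omega C^{2,1/2}(\R\times S^1)\rightarrow\omega C^{0,1/2}(\R\times S^1)$$
is an isomorphism, and its inverse is bounded independently of $\tau$.
\end{prop}

\begin{pf}
The operator preserves Fourier modes in $\theta$. For the modes $0$ and $\pm1$, lemma \ref{low} gives uniqueness and the bound on $\sup|u|/\omega$. For existence, cut $F$ off near $t=j$, solve with $u=0$ for large $t$, and let $j\rightarrow\infty$.

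Now suppose that $u$ and $F=\cL u$ contain only the remaining modes, and that $|F|\leq\omega$. Put $y(t)=\|u(t,\cdot)\|_{L^2(S^1)}$. Where $y>0$ we have $\cL_4y\geq-C\omega$. Since $\cL_4\omega=-m\omega$, the bounded function $w=y/\omega$ satisfies
$$w''+\big(2\omega'/\omega+(m-1)\sigma\big)w'-mw\geq-C$$
there. Evaluate this at a positive maximum of $w-\eta(1+t^2)^{1/2}$ and let $\eta\rightarrow0$. We get $w\leq C$. This gives the bound, and by linearity it gives uniqueness.

The same bound holds for the Dirichlet problem on $[-j,j]\times S^1$ in these modes. That problem has index zero, so it is solvable, and we let $j\rightarrow\infty$. Interior elliptic estimates give the H\"older bounds in all cases.
\end{pf}

\subsection{The Linear Problem on the Approximate Solution}

For each vertex fix a smooth function $\zeta_v\geq0$ on $S^2$, not identically zero, supported away from the caps. For vectors $b=(b_v)$, let $\zeta b$ be the function on $\Sigma$ equal to $\zeta_v\,b_v\cdot x$ on the core at $v$ and to zero on the tubes. The linear map $b_v\mapsto\bar b_v=\int_{S^2}\zeta_v(b_v\cdot x)\,x$ is invertible.

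\begin{prop}\label{solve}
For small $\eps$ there is a linear map $F\mapsto(\phi,a,b)$ such that
$$L\phi=F+\cD a+\zeta b,\qquad\|\phi\|_2+|a|+|b|\leq C\|F\|_0 .$$
\end{prop}

\begin{pf}
Let $\|F\|_0=1$. Using cutoff functions, choose pieces $F_h$ of $F$ whose sum equals $F$ on the parts of the tubes beyond the circles $t_h=t_0+3$. We take $F_h$ supported in $t_h\geq t_0+2$ and, for an edge, in $t_h\leq N_eT/2+1$. By proposition \ref{iso} we can solve $Lu_h=F_h$ on the complete Delaunay surface, with $u_h/\omega_h$ bounded in $C^{2,1/2}$. Cut $u_h$ off between $t_0+1$ and $t_0+2$ at each end of its tube, and let $\phi_1$ be the sum of the results. Then $\|\phi_1\|_2\leq C$. The function $F_1=F-L\phi_1$ satisfies $\|F_1\|_0\leq C$ and vanishes beyond the circles $t_h=t_0+3$.

At each vertex regard $F_1$ as a function on $S^2$. Choose $b_v$ so that $F_1+\zeta b$ is orthogonal to the linear functions. Solve $(\Delta+2)w=F_1+\zeta b$ with $w$ also orthogonal to them. Near each pole $\hat n_h$ the function $w$ is smooth, with uniform bounds. Choose $a_h$ so that $w+a_h\cdot x$ vanishes at $\hat n_h$ together with its gradient. Then $\tilde w=w+\sum\chi(t_h)a_h\cdot x$ satisfies
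$$(\Delta+2)\tilde w=F_1+\cD a+\zeta b,$$
and $\tilde w=O(e^{-2t_h})$ in $C^{2,1/2}$.

Cut $\tilde w$ off between $t_h=R$ and $t_h=R+1$, and let $\phi_2$ be the resulting function on $\Sigma$. For $\eps$ small depending on $R$, lemma \ref{weight}(b) gives $\|\phi_2\|_2\leq C$, with $C$ independent of $R$. On the support of $\phi_2$ we have $L=\Delta+2+O_{R,D}(\eps)$. Therefore
$$\|L(\phi_1+\phi_2)-F-\cD a-\zeta b\|_0\leq Ce^{-(2-\sqrt3)R}+C_{R,D}\,\eps .$$
Choose $R$ and then $\eps$ to make this at most $1/2$, and sum the Neumann series.
\end{pf}

\section{Nonlinear Analysis}\label{nonlinear}

We write $\cN(\phi)=E+L\phi+Q(\phi)$. We estimate $Q$, relate the obstruction $b$ to the parameter $\beta$, and then solve for $\phi$, $d$ and $\beta$ together.

\subsection{The Remainder}

\begin{lemma}\label{quad}
If $\|\phi\|_2\leq C_D\eps$, then $|r^2Q(\phi)|\leq C_D\,\eps^2\omega^2/(r\psi)$ and $\|Q(\phi)\|_0=o(\eps)$.
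\end{lemma}

\begin{pf}
On the cores this is Taylor's theorem. Consider a unit patch of a tube. The functions $r$, $\psi$ and $\omega$ vary on it by bounded factors, and we freeze their values at its center. Dilate the patch by $1/r$. By (\ref{gbounds}), (\ref{ode}) and (\ref{ids}), the result has a uniformly nondegenerate parametrization with bounded derivatives of orders one to four. Its shape operator $A$, in an orthonormal frame, satisfies $|\nabla A|\leq C\psi$ and $r+|A^\circ|\approx\psi$.

Put $\eta=\eps\omega/r$, and note that $\eta/\psi\rightarrow0$ uniformly by (\ref{small}). In the rest of this proof constants may depend on $D$. The dilated graph has shape operator $A+S$, where $S=O(\eta)$ and $S$ differs from its linear part in $\phi$ by $O(\eta^2)$, both in $C^{0,1/2}$.

Let $W_r(B)=rW(B/r)$. By (\ref{Wbounds}) we have $|DW_r|\leq C$, and $|D^2W_r|\leq C/\psi$ within distance $c\psi$ of the values of $A$. In particular $DW_r(A)$ is uniformly Lipschitz on the patch. So $r^2Q=-2r(\mathcal{R}+O(\eta^2))$ in $C^{0,1/2}$, where
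$$\mathcal{R}(A,S)=W_r(A+S)-W_r(A)-DW_r(A)S .$$
We have $|\mathcal{R}|\leq C\eta^2/\psi$, which is the pointwise bound.

The derivatives of $\mathcal{R}$ in $A$ and in $S$ are $O(\eta/\psi)$. Between two points at distance $l$, the change in $S$ therefore alters $\mathcal{R}$ by at most $Cl^{1/2}\eta^2/\psi$. The change in $A$ alters it by at most
$$C\min(\eta^2/\psi,\eta l)\leq C\eta(\eta/\psi)^{1/2}l^{1/2}.$$
Hence $r^2Q$ has H\"older norm $o(r\eta)=o(\eps\omega)$ on the patch.
\end{pf}

\subsection{The Balancing Formula}

\begin{lemma}\label{balance}
If $\|\phi\|_2\leq C_D\eps$ and $\cN(\phi)=\zeta b$, then $|\bar b_v-2\pi\eps\beta_v|\leq C_D\,\eps^2$ at each vertex.
\end{lemma}

\begin{pf}
Constants here may depend on $D$. Fix a half-edge $h$, and let $u(t)$ be a Fourier coefficient of $\phi$ of order $0$ or $\pm1$ on its tube. We claim that
\begin{equation}\label{lowsmall}
|u|+|u'|\leq C\eps^2\qquad\mbox{at }t=t_0+1 .
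\end{equation}
On the tube $L\phi=-Q(\phi)$, so $|\cL_\mu u|\leq C\eps^2\omega^2/(r\psi)$ with $\mu\in\{0,1\}$. If $h$ belongs to an edge, cut $u$ off at the middle of the tube. This adds a term $O(\eps\omega_h)$ supported where $t\geq t_*+c/\eps$. Lemmas \ref{low} and \ref{weight} now give
$$|u(t_*)|+|u'(t_*)|\leq Cr_*^{\sqrt3}\big(\eps^2r_*^{\sqrt3-2}+\eps e^{-c/\eps}\big)\leq C\eps^2e^{-(2\sqrt3-2)t_*}.$$
On $[t_0+1,t_*]$, the equation shows that $y=|u|+|u'|$ satisfies
$$-y'\leq\big(1+C|m-1|+CV\big)y+C\eps^2e^{-(2\sqrt3-2)t}.$$
Since $2\sqrt3-2>1$, Gronwall's inequality and (\ref{L1}) prove (\ref{lowsmall}).

On the core at $v$ put $w=\phi+\sum\chi(t_h)(d_h\cdot x+\tau_hG(t_h))$. Lemmas \ref{error} and \ref{quad} give $(\Delta+2)w=\zeta b+O(\eps^2)$. Multiply by $x$ and apply Green's formula:
$$\bar b_v=\sum_{h\ \mathrm{at}\ v}\int_{t_h=t_0+1}(x\,\partial_tw-w\,\partial_tx)\,d\theta+O(\eps^2).$$
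Only the modes $0$ and $\pm1$ of $\phi$ enter these integrals, and they contribute $O(\eps^2)$ by (\ref{lowsmall}). The term $d_h\cdot x$ contributes zero, because it is a Jacobi field on the whole cap. Since $G'\tanh t-G\,\mathrm{sech}^2t=1$, the term $\tau_hG$ contributes $2\pi\tau_h\hat n_h$. Finally, $\sum\tau_h\hat n_h=\eps\beta_v+O(\eps^3)$.
\end{pf}

\subsection{Solving the Gluing Problem}

\begin{prop}\label{exist}
One can choose $D$, $D'$ and $M$ so that, for small $\eps$, there are parameters satisfying (\ref{params}) and a smooth function $\phi$ on $\Sigma$ with $\cN(\phi)=0$ and $\|\phi\|_2\leq C_D\eps$.
\end{prop}

\begin{pf}
For fixed $\eps$ we identify all the surfaces $\Sigma$ with the one for $d=\beta=0$. To do so, rotate the caps slightly and stretch $t$ in the middle of each finite tube. By lemma \ref{geom}(a) and (\ref{range}) we have $T\approx\log(1/\eps)$ on every tube. So these identifications, which depend continuously on the parameters, change H\"older norms by bounded factors.

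Let $\mathcal{K}$ be the set of triples $(d,\beta,u)$ satisfying (\ref{params}) and $\|u\|_{C^{2,1/2}}\leq D\eps$ on this fixed surface. With the topology of local $C^2$ convergence it is compact and convex. Given a triple, put $\phi=\omega u$. Apply proposition \ref{solve} to $F=\cD d-E-Q(\phi)$, and call the result $(\phi^+,a,b)$. Define
$$d^+=-a,\qquad\beta^+=\Pi\Big(\beta-\frac{\bar b}{2\pi\eps}\Big),\qquad u^+=\phi^+/\omega,$$
where $\Pi$ is the nearest point projection onto the ball $\{|\beta|\leq D'\eps\}$.

By lemmas \ref{error} and \ref{quad}, $\|F\|_0\leq C\eps$ for small $\eps$, with $C$ independent of $D$. So we can fix $D$ such that this map sends $\mathcal{K}$ into itself.

The map is continuous. Indeed, suppose that the parameters converge and that the right hand sides converge locally uniformly with bounded norms. Each problem solved in the proof of proposition \ref{solve} has a unique solution with uniform bounds, so the solutions converge locally in $C^2$. The Neumann series converges uniformly, so the same holds for its sum.

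Schauder's theorem, in its form for locally convex spaces, provides a fixed point. There $\phi^+=\phi$ and $a=-d$, so $\cN(\phi)=\zeta b$. Lemma \ref{balance} gives $|\beta-\bar b/(2\pi\eps)|\leq C_D\eps$. Take $D'$ equal to this constant $C_D$, and take $M$ as in lemma \ref{network}. Then $\Pi$ does not move its argument, so $\beta^+=\beta$ forces $b=0$. Elliptic regularity shows that $\phi$ is smooth.
\end{pf}

\section{Embeddedness and Topology of the Solution}\label{embed}

The graph of $\phi$ is a properly immersed solution of (\ref{weq}). Since $\omega$ decays, its ends converge exponentially to Delaunay surfaces. We now prove that it is embedded, and then exhibit the networks needed for theorem \ref{main}.

\subsection{Embeddedness}

First, the graph over each tube is embedded. In cylindrical coordinates it has radius $r+\phi\psi$, angle $\theta$ and height $z-\phi\sigma$. By (\ref{small}) we have $|\phi|+|\partial_t\phi|=o(r\psi)$. So the radius is positive and $\partial_t(z-\phi\sigma)=r\psi(1+o(1))>0$.

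Cut the surface along the smallest circle of each neck, and call the pieces cells. Each cell has a center, which is a point $c_v$ or the center of a bulge. Fix $R$. By lemma \ref{geom} and the bound on $\phi$, the part of a cell where $t$ is within $R$ of its value at the center is $O_R(\eps)$-close in $C^1$ to the unit sphere about that center. This includes the core, if the cell has one. The rest of the cell lies within $Ce^{-R}+o(1)$ of the poles where the necks are attached.

Suppose that, along a sequence $\eps\rightarrow0$, two distinct points have the same image. They do not lie in the same tube. By property (i), pieces belonging to disjoint parts of $\Gamma_0$ are at distance at least $c/\eps$. So there is a vertex $v$ such that each of the two points lies in the core at $v$ or in a tube leaving $v$.

Suppose one point lies in the cell centered at $c_v$. Then the other lies in that cell or an adjacent one. After translating by $-c_v$ and passing to a subsequence, the common image converges to a point of $S^2$. If this point is a pole, both points eventually lie in the same tube. Otherwise both lie in a region which converges in $C^1$ to an embedded part of $S^2$. Either case is impossible.

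So the points lie in the $i$th and $j$th cells along distinct half-edges $h_1,h_2$ at $v$, with $i,j\geq1$. Since $|\Gamma-\Gamma_0|=O(\eps)$, the angle $\vartheta$ between their axes is at least $\pi/3-O(\eps)$. The distance between the two centers is thus at least $(2-o(1))(i^2+j^2-ij)^{1/2}$, and it must be at most $2+o(1)$. This forces $i=j=1$, and forces the angle in $\Gamma_0$ to be exactly $\pi/3$.

The common image is then near the midpoint of the two centers, and hence away from both axes. There both cells are within $O(\eps)$ of their unit spheres. So the centers are at distance at most $2+O(\eps)$. On the other hand, their distance is at least
$$\big(P(\tau_{h_1})+P(\tau_{h_2})\big)\sin(\vartheta/2)-O(\eps)\geq\tfrac12\big(P(\tau_{h_1})+P(\tau_{h_2})\big)-O(\eps).$$
By lemma \ref{geom}(c), both periods exceed $2$. By property (iv), one of the two parameters is at least $c\eps$, and for that one $(P-2)/\eps\rightarrow\infty$. This contradiction proves theorem \ref{glue}. \hfill$\blacksquare$

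\subsection{Networks of Every Type}

The restrictions in theorem \ref{main} are the results of \cite{A} and \cite{AEG} quoted in the introduction. The sphere and the Delaunay surfaces have types $(0,0)$ and $(0,2)$. For the remaining types we apply theorem \ref{glue} to networks in a plane.

Let $k=3$. For $\gamma=0$, take one vertex at the origin with three rays of weight $\sqrt3$ at equal angles, one of them pointing up. For $\gamma\geq1$ and $\eta\geq0$ put
$$Y_j=\big(\tfrac12+(j-1)\eta,\,-\tfrac{\sqrt3}2\big),\qquad y_j^+=Y_1+\dots+Y_j\qquad(1\leq j\leq\gamma).$$
Let $y_j^-$ be the mirror image of $y_j^+$ in the vertical axis, and let $y_0^\pm=0$. Join $y_{j-1}^\pm$ to $y_j^\pm$ with weight $|Y_j|$. Join $y_j^-$ to $y_j^+$ with weight $\eta$ if $j<\gamma$, and with weight $1$ if $j=\gamma$. The graph has first Betti number $\gamma$. Since $Y_{j+1}-Y_j=(\eta,0)$, the vertices with $0<j<\gamma$ are balanced. Balance the other three by one ray each. The ray at the origin is $Z_0=(0,\sqrt3)$.

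For $\eta=0$ this is an equilateral triangle with sides of weight $1$, with $\gamma-1$ chords of weight zero parallel to the base, and with three rays along the outward bisectors. Properties (i), (ii) and (iv) are clear. List the vertices as $0,y_1^-,y_1^+,y_2^-,y_2^+,\dots$. Each is joined to earlier ones by at most two edges, and these have independent directions. Examining a linear relation among the $d\ell_e$ from the last vertex backward proves (iii).

If $k>3$, we modify the ray $Z_0$. Fix $0<\delta<\pi/(2k)$. For $1\leq j\leq k-3$, obtain $Z_j$ from $Z_{j-1}$ by rotating through $\delta$ and multiplying by $\cos\delta$. Replace the ray $Z_0$ by the path with successive edge vectors $Z_0,\dots,Z_{k-4}$, weighted by their lengths. Attach the ray $Z_{j-1}-Z_j$ at the $j$th new vertex, and also the ray $Z_{k-3}$ at the last one.

The result is balanced and has $k$ rays. The new part lies in the upper half-plane, and the old part lies in the lower one. The path is convex, and the rays $Z_{j-1}-Z_j\perp Z_j$ are outward normals to it, so (i) persists. The new weights are positive and the new angles are at least $\pi/2$. Each new vertex is joined to one earlier vertex. So (ii), (iii) and (iv) persist as well.

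In every case let $\Gamma_0$ be the network with $\eta=0$, and let $M$ be the constant of theorem \ref{glue}. Let $\Gamma_\eps$ be the network with $\eta=M\eps$. Theorem \ref{glue} gives a properly embedded solution of type $(\gamma,k)$, which proves theorem \ref{main}. \hfill$\blacksquare$

\subsection{An Elliptic Equation Without Such Surfaces}

For $a,b>0$, the function $f(x)=(\sqrt{a^2+b+b^2x}-a)/b$ corresponds to the relation $2aH+bK=1$. It is elliptic and satisfies the second condition in (\ref{hyp}), but $4xf'(x)^2\rightarrow1$.

\begin{prop}\label{none}
If $a^2/b$ is sufficiently small, then every complete, connected, noncompact oriented surface immersed in $\R^3$ with $2aH+bK=1$ is homeomorphic to a plane or an annulus.
\end{prop}

\begin{pf}
Scale so that $a^2+b=1/4$; then $a$ is small. The equation says that $(b\kappa_1+a)(b\kappa_2+a)=1/4$. If both factors were negative, the surface would be compact by Bonnet's theorem. So $\kappa_i>-a/b$.

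Put $l=1/2-a$. Then $1+l\kappa_i>1/(1+2a)$, so the parallel surface $X+l\nu$ is a complete immersion. Its principal curvatures $\tilde\kappa_i=\kappa_i/(1+l\kappa_i)$ satisfy $\tilde\kappa_1+\tilde\kappa_2=2$ and $\tilde\kappa_i<1/l$. Hence $\tilde\kappa_i>-4a/(1-2a)$.

We claim that $|\tilde\kappa_1-\tilde\kappa_2|>1$ everywhere when $a$ is small. If not, take a sequence of such surfaces with $a\rightarrow0$, based at points where the claim fails. Their curvatures are bounded, so a subsequence converges to a complete surface with $H=1$ and $K\geq0$. By Klotz and Osserman \cite{KO}, such a surface is a sphere or a circular cylinder. The base point excludes the cylinder. Convergence to a sphere would make the surfaces compact. This proves the claim.

Multiply the metric of the parallel surface by $|\tilde\kappa_1-\tilde\kappa_2|$. The new metric is complete by the claim, and it is flat because the Hopf differential is holomorphic. A complete, flat, noncompact oriented surface is a plane or a cylinder.
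\end{pf}

\section{Questions}

We close with two problems that our argument leaves open.

The first is whether the bound on $f''$ in (\ref{hyp}) can be dropped. We use it to control the coefficients of $\cL$ and the remainder $Q$ in the necks. Without it, a small perturbation of a neck can change the linearized equation by a definite amount, in a way that depends on $\theta$. One would then need a substitute for the separation into Fourier modes.

The second is to decide which equations that are elliptic, but not uniformly elliptic, admit embedded solutions with three or more ends. Proposition \ref{none} shows that some do not. In that example the rotational solutions become singular before their bulges approach round spheres. Is it enough that the Delaunay surfaces degenerate to a chain of round spheres?

\end{document}
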